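# The cell intensity of Poisson hyperplane tessellations, by counting cells in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova, Kabluchko and Thäle recently determined the cell intensity of the Poisson hyperplane tessellation in every space of constant curvature. Their proof rests on the Gauss–Bonnet theorem for higher-dimensional polyhedra. We give a short elementary proof that counts, in two ways, the cells meeting a ball. In hyperbolic space the boundary effect in this count is not small. However, as a function of the radius it lies in a fixed finite-dimensional space, and this space does not contain the volume of the ball. Comparing one coefficient gives the formula.

## 1. Introduction

Let $d\ge2$, and let $M$ be the $d$-dimensional hyperbolic, Euclidean or elliptic space of curvature $\kappa$, with origin $o$. Write $\omega_m=2\pi^{m/2}/\Gamma(m/2)$ for the area of $\mathbb S^{m-1}$. Define $s=s(r)$ and $c=c(r)$ by
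$$s'=c,\qquad c'=-\kappa s,\qquad s(0)=0,\qquad c(0)=1 .$$
Thus $c^2+\kappa s^2=1$, and $(s,c)=(\sinh,\cosh)$ when $\kappa=-1$.

Describe a hyperplane by its point $\exp_o(ru)$ nearest to $o$, where $u\in\mathbb S^{d-1}$. The isometry-invariant measure on hyperplanes, normalized as in [8], is
$$\mu=\frac{2}{\omega_{d+1}}\,c(r)^{d-1}\,\mathrm dr\,\mathrm du, \tag{1}$$
where $\mathrm du$ is surface measure. The *cells* of a Poisson hyperplane process with intensity measure $t\mu$ are the closures of the components of the complement of its hyperplanes. As in [8], the empty process, which can occur only for $\kappa>0$, has no cells.

When all cells are bounded, choose a centre $z(C)\in C$ for each cell by a measurable isometry-covariant rule, such as the circumcentre when $\kappa\le0$. The *cell intensity* $\gamma$ is the mean number of centres in a set of unit volume. By invariance, any Borel set $W$ contains $\gamma\operatorname{vol}W$ centres on average.

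**Theorem** ([8, Theorem 1.1]). *Let $d\ge2$, $\kappa\in\mathbb R$ and $t>0$. If $\kappa<0$, assume $t\ge\pi(d-1)\sqrt{-\kappa}$. Then*
$$\gamma=\frac{2}{\omega_{d+1}}\sum_{j=0}^{\lfloor d/2\rfloor}\kappa^j\frac{t^{d-2j}}{(d-2j)!}\;-\;\begin{cases}\dfrac{2\kappa^{d/2}}{\omega_{d+1}}\,e^{-t/\sqrt\kappa},&\kappa>0\text{ and }d\text{ even},\\[2mm]0,&\text{otherwise.}\end{cases}$$

The condition on $t$ serves only to make all cells bounded almost surely, so that $\gamma$ is defined. Boundedness is proved in [7, Theorem 3.3] above the threshold and in [5, Corollary 1.2] at the threshold, and [8] quotes these results. We may quote them too, but the appendix gives a short independent proof.

### Previous work

The Euclidean case is classical [14, Section 10.3]. The case $\kappa>0$ follows by averaging Schläfli's formula; see [10, Theorem 9.5] and [8]. For the hyperbolic plane, Santaló and Yañez [13] obtained the corresponding mean cell area under unproved assumptions. A rigorous planar derivation follows from the Euler formula of Benjamini and Schramm [2], as observed in [5].

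For hyperbolic space of dimension $d\ge3$, the only proof I know is that of Gusakova, Kabluchko and Thäle [8]. It has three stages.

1. Crofton and intersection formulas give the volume densities of the skeleta.
2. A partition of exterior angles and a mass transport convert these into mean intrinsic volumes of the typical cell.
3. The polyhedral Gauss–Bonnet theorem, which goes back to Allendoerfer and Weil [1] and is quoted there, converts those into $\gamma$.

### What is new

The contribution of this note is the proof. It uses no Gauss–Bonnet theorem, Crofton formula, exterior angles, intrinsic volumes or Palm distributions. The geometric input is one change of variables and the volume of a tube in the round sphere, both computed below.

For $\kappa\le0$, let $B_r$ be the open ball of radius $r$ about $o$, and put
$$V(r)=\operatorname{vol}B_r=\omega_d\int_0^r s^{d-1},\qquad N(r)=\mathbb E\,\#\{\text{cells meeting }B_r\}.$$
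Consider the following space of functions of $r\in(0,\infty)$:
$$\mathcal P=\operatorname{span}\{s^kc^{\,d-1-k}:0\le k\le d-1\}.$$
Write $f\equiv g$ if $f-g\in\mathcal P$. The main observation is that
$$N\equiv\gamma V\qquad\text{and}\qquad V\not\equiv0 .$$
Since $N$ is easy to compute, this determines $\gamma$. For $\kappa=0$, the space $\mathcal P$ consists of the polynomials of degree less than $d$, and we recover the classical large-window argument.

For example, in the hyperbolic plane with $\kappa=-1$,
$$N(r)=1+t\sinh r+\tfrac{t^2}{2}(\cosh r-1),\qquad V(r)=2\pi(\cosh r-1).$$
Deleting the multiples of $\sinh r$ and $\cosh r$ leaves $1-t^2/2=-2\pi\gamma$. Hence $\gamma=(t^2-2)/(4\pi)$.

## 2. Preliminaries

**The projective chart.** We use the chart
$$\exp_o(ru)\longmapsto \tau u\in\mathbb R^d,\qquad \tau=s(r)/c(r).$$
It is the Klein model for $\kappa<0$, the identity for $\kappa=0$, and the gnomonic projection for $\kappa>0$, where $r<\pi/(2\sqrt\kappa)$. Geodesics become straight lines, so for $\kappa\le0$ convexity in $M$ is ordinary convexity in the chart.

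The hyperplane with parameters $(r,u)$ becomes $\{x:\langle x,u\rangle=\tau\}$. Since $\mathrm d\tau=c^{-2}\,\mathrm dr$ and $c^{-2}=1+\kappa\tau^2$, formula (1) becomes
$$\mu=\frac{2}{\omega_{d+1}}\,\frac{\mathrm d\tau\,\mathrm du}{(1+\kappa\tau^2)^{(d+1)/2}}. \tag{2}$$
This measure has a density, so the Poisson hyperplanes, extended to $\mathbb R^d$, are almost surely in *general position*: any $k\le d$ of them meet in a $(d-k)$-flat, and no $d+1$ have a common point.

**The space $\mathcal P$.** Let $\kappa\le0$. The elements of $\mathcal P$ are the functions $c^{d-1}p(s/c)$, where $p$ is a polynomial of degree less than $d$. This has two consequences.

**(P1)** *$\mathcal P$ is closed under pointwise limits, and under expectations of pointwise integrable random elements.* Indeed, $s/c$ is strictly increasing. By Lagrange interpolation, the coefficients of $f\in\mathcal P$ are therefore fixed linear combinations of $f(1),\dots,f(d)$.

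**(P2)** *$V\notin\mathcal P$.* Indeed, $V$ vanishes to order $d$ at $r=0$, while a nonzero element of $\mathcal P$ vanishes to order at most $d-1$.

## 3. The first count

In this section $\kappa\le0$. For $K\subset M$, put $K_r=\{y:\operatorname{dist}(y,K)<r\}$.

**Lemma 1.** *If $K$ is compact and convex with nonempty interior, then $\operatorname{vol}K_r\equiv V(r)$.*

This could be deduced from the classical Steiner and Gauss–Bonnet formulas (see [12]), but a direct proof is short because we do not need to identify any coefficients. We borrow the device from Milnor's proof of the hairy ball theorem [11]: moving every point a distance $r$ along a unit vector field gives a map with polynomial Jacobian. Compare also the curvature integrals of foliations in [3].

*Proof.* In the chart, approximate $K$ from inside by convex bodies with smooth boundary. The volumes of their $r$-neighbourhoods tend to $\operatorname{vol}K_r$ by dominated convergence. By (P1), we may therefore assume that $\partial K$ is smooth. After an isometry, we may also assume $o\in\operatorname{int}K$.

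Let $\lambda K$, for $0\le\lambda\le1$, be the dilates of $K$ in the chart. They are convex, and for $0<\lambda<1$ their boundaries foliate $U=\operatorname{int}K\setminus\{o\}$. Let $\nu$ be the outer unit normal field of these boundaries in the metric of $M$. Fix $r>0$ and define
$$F:U\to M,\qquad F(x)=\exp_x\big(r\,\nu(x)\big).$$

*The image of $F$.* By convexity, $F$ maps $\partial(\lambda K)$ bijectively onto $\{y:\operatorname{dist}(y,\lambda K)=r\}$, and its inverse there is the nearest-point projection. For fixed $y$, the function $\lambda\mapsto\operatorname{dist}(y,\lambda K)$ decreases continuously from $\operatorname{dist}(y,o)$ to $\operatorname{dist}(y,K)$. It decreases strictly while positive, because $\lambda K\subset\operatorname{int}(\lambda'K)$ for $\lambda<\lambda'$. Hence $F$ is a bijection from $U$ onto
$$\{y:\operatorname{dist}(y,K)<r<\operatorname{dist}(y,o)\}=K_r\setminus\overline{B_r}.$$

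*The Jacobian of $F$.* Let $e_1,\dots,e_{d-1}$ be orthonormal principal directions of the leaf through $x$. Then $\nabla_{e_i}\nu=h_ie_i$, with $h_i\ge0$ by convexity. The vector $DF(v)$ is the value at time $r$ of the Jacobi field with initial value $v$ and initial derivative $\nabla_v\nu$. This derivative is orthogonal to $\nu$, since $|\nu|=1$. In a parallel frame along the geodesic from $x$ to $F(x)$, we thus have
$$DF(e_i)=(c+h_is)\,e_i,\qquad DF(\nu)=\nu+s\,\nabla_\nu\nu .$$
As $\nabla_\nu\nu$ lies in the span of the $e_i$, this matrix is triangular, with determinant $\prod_i(c+h_is)>0$. Therefore
$$\operatorname{vol}K_r-V(r)=\int_U\prod_{i=1}^{d-1}\big(c(r)+h_i(x)\,s(r)\big)\,\mathrm dx,$$
where $\mathrm dx$ denotes volume in $M$.

Expand the product in the monomials $s^kc^{d-1-k}$. The coefficients are nonnegative and do not depend on $r$. They are integrable because the left side is finite. So the right side belongs to $\mathcal P$. ∎

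**Proposition 2.** *If all cells are almost surely bounded, then $N\equiv\gamma V$.*

*Proof.* Only a Poisson number $n$ of hyperplanes meet $B_r$, so $N(r)\le\mathbb E\,2^n<\infty$. Choose $\varepsilon$ with $V(\varepsilon)=1$. Then
$$\gamma=\mathbb E\,\#\{C:z(C)\in B_\varepsilon\}\le N(\varepsilon)<\infty .$$
For fixed $r$, put
$$f(x,y)=\mathbb E\,\#\{C:\operatorname{dist}(x,C)<r,\ \operatorname{dist}(y,z(C))<\varepsilon\}.$$
Some isometry exchanges $x$ and $y$, so $f(x,y)=f(y,x)$. By Tonelli's theorem,
$$N(r)=\int_Mf(o,y)\,\mathrm dy=\int_Mf(x,o)\,\mathrm dx=\mathbb E\sum_{C:\,z(C)\in B_\varepsilon}\operatorname{vol}C_r . \tag{3}$$
Subtracting $\gamma V(r)$ gives
$$N(r)-\gamma V(r)=\mathbb E\sum_{C:\,z(C)\in B_\varepsilon}\big(\operatorname{vol}C_r-V(r)\big).$$
The sum has almost surely finitely many terms, so it lies in $\mathcal P$ by Lemma 1. It is integrable for each $r$, because $N(r)$ and $\gamma$ are finite. Now apply (P1). ∎

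Identity (3) is an elementary instance of the mass transport principle [2]; compare [9, Section 2]. The proof assumes no moment bounds on the cells, so the critical intensity needs no special treatment.

## 4. The second count

The next two lemmas are classical, and we include their proofs. The first goes back to Steiner and Schläfli.

**Lemma 3.** *Let $W\subset\mathbb R^d$, $d\ge1$, be nonempty, open and convex, and let $H_1,\dots,H_n$ be hyperplanes in general position. The number of regions into which they cut $W$ equals the number of sets $I\subset\{1,\dots,n\}$, including $I=\emptyset$, for which $W\cap\bigcap_{i\in I}H_i\ne\emptyset$.*

*Proof.* This is clear if $n=0$ or $d=1$. Otherwise, adding $H_n$ splits in two each earlier region that it meets. These regions correspond to the regions into which $H_1,\dots,H_{n-1}$ cut $W\cap H_n$. By induction on the dimension, their number equals the number of sets $I$ as above that contain $n$. Induction on $n$ finishes the proof. ∎

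Put $a_0=b_0=1$, and for $1\le k\le d$ put
$$a_k(r)=\mu^{\otimes k}\{(H_1,\dots,H_k):B_r\cap H_1\cap\dots\cap H_k\ne\emptyset\},\qquad b_k=\frac{\omega_k\,\omega_{d+1-k}}{k\,\omega_{d+1}}.$$

**Lemma 4.** *For $1\le k\le d$ and $r>0$, with $r<\pi/(2\sqrt\kappa)$ if $\kappa>0$,*
$$a_k(r)=k\,b_k\int_0^r s^{k-1}c^{\,d-k}. \tag{4}$$

*Proof.* First let $\kappa=1$. Then $\mu$ is the uniform probability distribution on great hyperspheres of $\mathbb S^d$, and $k$ independent ones meet in a uniformly rotated great $(d-k)$-sphere. Rotating the point instead of the subsphere, we see that $a_k(r)$ is the fraction of $\mathbb S^d$ within distance $r$ of a fixed great $(d-k)$-sphere.

The points at distance $\theta$ from that subsphere form the product $(\sin\theta)\,\mathbb S^{k-1}\times(\cos\theta)\,\mathbb S^{d-k}$. Its area is $\omega_k\omega_{d+1-k}\sin^{k-1}\theta\cos^{d-k}\theta$. Integrating and dividing by $\omega_{d+1}$ proves (4) for $\kappa=1$. Rescaling gives it for all $\kappa>0$.

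For general $\kappa$, use (2) and put $\rho=s(r)/c(r)$. Then (4) reads
$$\int_{D_\rho}\prod_{i=1}^k\frac{2\,\mathrm d\tau_i\,\mathrm du_i}{\omega_{d+1}(1+\kappa\tau_i^2)^{(d+1)/2}}=k\,b_k\int_0^\rho\frac{\tau^{k-1}\,\mathrm d\tau}{(1+\kappa\tau^2)^{(d+1)/2}} .$$
Here $D_\rho$ is the set of parameters for which the equations $\langle x,u_i\rangle=\tau_i$ have a common solution with $|x|<\rho$. This set does not depend on $\kappa$, and on it every $\tau_i$ is less than $\rho$.

For fixed $\rho$, both sides are therefore holomorphic in $\kappa$ on the half-plane $\operatorname{Re}\kappa>-\rho^{-2}$. They agree for $\kappa>0$, so they agree throughout. This covers every case, since $1+\kappa\rho^2=c(r)^{-2}>0$. ∎

## 5. Proof of the theorem

We use the identity $\mathbb E\binom nk=\ell^k/k!$ for a Poisson variable $n$ with mean $\ell$.

**The case $\kappa\le0$.** Cells are convex, so those meeting $B_r$ correspond bijectively to the regions into which the hyperplanes cut $B_r$. The hyperplanes meeting $B_r$ are a Poisson number of independent, identically distributed hyperplanes. Taking expectations in Lemma 3 therefore gives
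$$N=\sum_{k=0}^d\frac{t^k}{k!}\,a_k . \tag{5}$$

Put $a_{d+1}=0$. We claim that
$$a_k-\kappa\,a_{k+2}=b_k\,s^kc^{\,d-1-k}\qquad(0\le k\le d-1). \tag{6}$$
The two sides agree at $r=0$. The relation $\omega_{m+2}=2\pi\omega_m/m$ gives $(k+2)b_{k+2}=(d-1-k)b_k$ for $0\le k\le d-2$. So, by (4), both sides have derivative
$$b_k\big(k\,s^{k-1}c^{\,d-k}-\kappa(d-1-k)\,s^{k+1}c^{\,d-2-k}\big),$$
which proves (6).

By (6), $a_k\equiv\kappa a_{k+2}$. The two chains of congruences end at $a_{d+1}=0$ and at $a_d=2V/\omega_{d+1}$, the latter by (4). Hence
$$a_{d-2j}\equiv\frac{2\kappa^j}{\omega_{d+1}}V,\qquad a_{d-2j-1}\equiv0 .$$
Proposition 2 and (5) now give
$$\gamma V\equiv N\equiv\Bigg(\frac{2}{\omega_{d+1}}\sum_{j=0}^{\lfloor d/2\rfloor}\kappa^j\frac{t^{d-2j}}{(d-2j)!}\Bigg)V .$$
By (P2), the two coefficients of $V$ are equal. This is the asserted formula.

**The case $\kappa>0$.** Here we follow the known argument [8, 10]. The total number $n$ of hyperplanes is Poisson with mean $t/\sqrt\kappa$. If $n\ge1$, the complement of one hyperplane is an affine $d$-space, in which the other $n-1$ are almost surely in general position. By Lemma 3 and Pascal's rule, the number of cells is
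$$\sum_{k=0}^d\binom{n-1}{k}=\sum_{j=0}^{\lfloor d/2\rfloor}\binom{n}{d-2j}.$$
For $n=0$ there are no cells, while the right side equals $\mathbf 1\{d\text{ even}\}$. The mean number of cells is thus
$$\sum_{j=0}^{\lfloor d/2\rfloor}\frac{(t/\sqrt\kappa)^{d-2j}}{(d-2j)!}-\mathbf 1\{d\text{ even}\}\,e^{-t/\sqrt\kappa}.$$
Dividing by $\operatorname{vol}M=\omega_{d+1}/(2\kappa^{d/2})$ completes the proof. ∎

## Appendix. The cells are bounded

This appendix is needed only by a reader who does not wish to quote [5, 7]. The reduction to a covering problem is known; see [7] and the history in [5]. The remaining step adapts the usual extinction argument for critical branching processes. For the Euclidean analogue of the critical covering statement, see [4] and [6].

**Proposition 5.** *If $\kappa\le0$, $t>0$ and $t\ge\pi(d-1)\sqrt{-\kappa}$, then almost surely all cells are bounded.*

*Proof.* The interior of every cell meets a fixed countable dense set. By invariance, it suffices to treat the cell containing $o$. If this convex cell is unbounded, it contains a ray from $o$. So we show that almost surely every ray from $o$ crosses a hyperplane. For $\kappa=0$ this holds because the directions $u$ of the hyperplanes are almost surely dense in $\mathbb S^{d-1}$.

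For $\kappa<0$, rescale to $\kappa=-1$, so that $t\ge\pi(d-1)$. A ray crosses the hyperplane $\langle x,u\rangle=\cos\theta$ exactly when its direction lies in the open cap with centre $u$ and angular radius $\theta$. By (2), these caps form a Poisson process with intensity
$$\frac{2t}{\omega_{d+1}}\,\frac{\mathrm d\theta\,\mathrm du}{\sin^d\theta},\qquad 0<\theta<\frac\pi2 .$$
Let $A_\delta$ be the event that the caps of radius greater than $\delta$ do not cover $\mathbb S^{d-1}$. As $\delta\downarrow0$, its probability decreases to a limit $\alpha$. It suffices to show that $\alpha=0$. All constants below are independent of $\delta$.

For small $\delta$, partition the sphere into the Voronoi regions of a maximal $\delta/2$-separated set. These pieces have diameter at most $\delta$ and area at least a positive constant times $\delta^{d-1}$. In particular there are $O(\delta^{1-d})$ of them. Let $X$ be the number of pieces not covered by the caps of radius greater than $2\delta$.

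A cap of radius $\theta$ covers a given piece if its centre is at distance less than $\theta-\delta$ from a fixed point of that piece. Also, a cap of radius $\varphi\le\pi/2$ has area
$$\omega_{d-1}\int_0^\varphi\sin^{d-2}\ \ge\ \frac{\omega_{d-1}}{d-1}\sin^{d-1}\varphi=\frac{\omega_{d+1}}{2\pi}\sin^{d-1}\varphi .$$
The mean number of caps of radius greater than $2\delta$ that cover a given piece is therefore at least
$$\frac t\pi\int_{2\delta}^{\pi/2}\frac{\sin^{d-1}(\theta-\delta)}{\sin^d\theta}\,\mathrm d\theta\ \ge\ (d-1)\int_{2\delta}^{\pi/2}\Big(1-\frac\delta\theta\Big)^{d-1}\frac{\mathrm d\theta}{\theta}\ \ge\ (d-1)\log\frac1\delta-O(1).$$
Here we used concavity of the sine and then Bernoulli's inequality. Each piece thus fails to be covered with probability $O(\delta^{d-1})$, and so $\mathbb EX\le L$ for a constant $L$.

With probability at least a constant $q>0$, a given piece contains the centre of a cap with radius in $(\delta,2\delta]$, and such a cap covers it. These events are independent of each other and of the larger caps. For every integer $m\ge1$, Markov's inequality now gives
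$$\mathbb P(A_{2\delta})-\mathbb P(A_\delta)\ \ge\ q^m\,\mathbb P\big(A_{2\delta}\cap\{X\le m\}\big)\ \ge\ q^m\Big(\alpha-\frac Lm\Big).$$
The left side tends to $0$ as $\delta\downarrow0$. Hence $\alpha\le L/m$ for all $m$, and $\alpha=0$. ∎
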